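\documentclass[pra,notitlepage]{revtex4-1}

\usepackage{amsmath,amssymb}

\newcommand{\braket}[2]{\langle#1\vert#2\rangle}
\newcommand{\ev}[2]{\langle#1\rangle_{#2}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Two-frequency breathing of a trapped 1D Bose gas after repulsive to attractive quenches}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider $N$ harmonically trapped one-dimensional bosons after a sudden quench between two large values of the contact interaction $g$, in particular the quench that creates the super-Tonks-Girardeau (sTG) state. The resulting breathing motion has been attributed to one excited eigenstate. We prove, for every $N$, that the cloud size has a second component of the same order in $1/g$. It is carried by rare fast pairs with energies of order $g^2$, and oscillates at twice the trapping frequency. We obtain both amplitudes in closed form, with an error bound valid for all times $t\ll g^2$, a window that contains many beats. For a $g\to-g$ quench, the breathing eigenstate supplies $3/7$ of the amplitude and the fast pairs supply $4/7$, independently of $N$. The exact two-body solution confirms the amplitudes and shows that the time window cannot be enlarged.
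\end{abstract}

\maketitle

\section{Introduction}

Collective oscillations are among the most precise probes of a trapped quantum gas. Their use rests on a simple spectral picture: a weak perturbation populates a few low-lying eigenstates, and the observed frequency is the energy difference between two of them. A sudden change of a contact interaction need not be weak in this sense. It changes the boundary condition on the wave function, and so reaches states of very high energy. These states have little weight, but their particles travel far out in the trap.

The question is especially relevant for the super-Tonks-Girardeau (sTG) state, the lowest state of attractive one-dimensional bosons that contains no bound clusters \cite{Astrakharchik,Batchelor}. It is prepared by switching from strong repulsion to strong attraction, and its main signature is a breathing frequency above twice the trapping frequency $\omega_0$ \cite{Haller}. Tschischik and Haque \cite{TH} gave a spectral description of this quench. They diagonalized a lattice model and a truncated oscillator model, with quantitative spectra for two and three particles. At strong coupling they found a single breathing frequency $\Omega$, the energy difference between the sTG state and the third gas-like state above it.

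In this work, we solve the strong-coupling quench in the continuum, without truncation and for every particle number. The cloud size turns out to oscillate at both $\Omega$ and $2\omega_0$. The second component does not become relatively small as the coupling grows. For the $g\to-g$ quench of Ref.~\cite{TH} it is the larger of the two, so that the mean frequency of the signal is $2\omega_0$ rather than $\Omega$.

The frequency $\Omega$ itself is well understood. It was computed in the local density approximation in Refs.~\cite{Astrakharchik,Chen}. Its $1/g$ correction for arbitrary $N$ was found by Zhang \emph{et al.}~\cite{Zhang}, following the energy correction of Ref.~\cite{Paraan}. Levinsen \emph{et al.}~\cite{Levinsen} obtained the analogous shift for fermions from the scaling symmetry of Pitaevskii and Rosch \cite{PR}. Our expression for $\Omega$ is this known result.

Several ingredients of the dynamics have also appeared before. Muth and Fleischhauer \cite{Muth} showed, by simulation and a two-body calculation, that the quench creates a small admixture of dimers. Corson and Bohn \cite{Corson} described the ballistic waves that an interaction quench emits in the two-body problem. Power-law rapidity tails are known from the quench of a homogeneous condensate \cite{DeNardis}, and the trapped two-body quench was studied in Ref.~\cite{Budewig}. Beating between the bulk and the thermal tails of a weakly interacting gas was seen in classical-field simulations \cite{Bayocboc}. What is new here is the contribution of the emitted pairs to the breathing of the trapped $N$-body gas, and the control of the exact evolution over many beats.

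Sec.~\ref{sec:model} introduces the model and states the result. Sec.~\ref{sec:bands} separates gas-like from cluster states and locates the sTG and breathing states. Sec.~\ref{sec:quench} determines what the quench excites, and Sec.~\ref{sec:dynamics} follows each part in time. Sec.~\ref{sec:summary} discusses limitations. Two technical steps and the two-body solution are given in the Appendices.

\section{Model and main result \label{sec:model}}

\subsection{Hamiltonian}

In units $\hbar=m=\omega_0=1$, the trapped Lieb-Liniger Hamiltonian \cite{LL} is
\begin{equation}
H=K+\tfrac12X,\qquad K=-\tfrac12\nabla^2+g\sum_{i<j}\delta(x_i-x_j),\qquad X=\sum_jx_j^2 .
\end{equation}
We use the scattering length $a=-2/g$, which is positive for attraction, and write $\eps=|a|$. The cloud size is $I(t)=\ev{X}{\psi(t)}$. The notation $\ev{A}{\psi}=\braket{\psi}{A\psi}$ is also used for unnormalized vectors, and is understood as a quadratic form.

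We normalize wave functions on the sector $\Lambda=\{x_1<\dots<x_N\}$. Near the face $x_j=x_{j+1}$ we put $r=x_{j+1}-x_j$ and $\partial_r=(\partial_{j+1}-\partial_j)/2$. The scalar product $(\cdot,\cdot)_\partial$ is a sum over faces of integrals over the pair position and the remaining coordinates. The interaction is then the boundary condition $\psi=-a\,\partial_r\psi$, and
\begin{align}
\ev{K}{\psi}&=\tfrac12\|\nabla\psi\|^2-a^{-1}\|\psi\|_\partial^2, \label{eq:form}\\
\braket{-\tfrac12\nabla^2\phi}{\psi}&=\tfrac12\braket{\nabla\phi}{\nabla\psi}+(\partial_r\phi,\psi)_\partial . \label{eq:green}
\end{align}

At $a=0$ the model is equivalent to free fermions \cite{Girardeau}, with Hamiltonian $H_F=(p^2+X)/2$. The ground state is $\Phi_0\propto e^{-X/2}\prod_{i<j}(x_j-x_i)$. The only number that we need from it is
\begin{equation}
C_N=\|\partial_r\Phi_0\|_\partial^2=\sum_{0\le m<n<N}\int dx\,(\varphi_m\varphi_n'-\varphi_n\varphi_m')^2 ,
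\end{equation}
where $\varphi_n$ are the oscillator orbitals. It is proportional to Tan's contact. For example, $C_2=\sqrt{2/\pi}$ and $C_3=27/(4\sqrt{2\pi})$.

\subsection{Cloud size after the quench}

The gas starts in the ground state $\psi_i$ for a scattering length $a_i\le0$, and evolves with a scattering length $a\neq0$ of either sign. We also allow $a_i>0$, in which case $\psi_i$ is the sTG state defined in Sec.~\ref{sec:bands}. Let $\Delta=a-a_i$. Our main result is the following.

\emph{Fix $N\ge2$ and the ratio $a_i/a$, and let $a\to0$. Then}
\begin{equation}
I(t)-I(0)=A_B\,(1-\cos\Omega t)+A_F\,(1-\cos2t)+\mathcal R(t), \label{eq:main}
\end{equation}
\emph{where}
\begin{equation}
A_B=\frac32\,C_N\Delta,\qquad A_F=\frac{C_N\Delta^2}{|a|},\qquad \Omega=2+\frac{3C_N\,a}{2(N^2-1)}, \label{eq:amps}
\end{equation}
\emph{and, uniformly for $0\le t\le\eps^{-2}$,}
\begin{equation}
|\mathcal R(t)|\le \mathrm{const}\cdot\eps\,(\eps^2t)^{1/5}+o(\eps). \label{eq:error}
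\end{equation}

Both amplitudes are of order $\eps$, so the remainder is negligible for $t\ll\eps^{-2}$. The beat period $2\pi/|\Omega-2|$ is only of order $\eps^{-1}$.

In the proof, $\lesssim$ and $O(\cdot)$ hide constants that depend only on $N$ and $a_i/a$. For $k=1,2$, the norm $\|\psi\|_k$ is the sum of the $L^2$ norms of $\psi$ acted on by up to $k$ factors $x_j$ or $\partial_j$. For fermionic functions it is equivalent to $\|H_F^{k/2}\psi\|$. We will use the trace inequality
\begin{equation}
\|\psi\|_\partial^2\lesssim\|\psi\|\,\|\nabla\psi\| \label{eq:trace}
\end{equation}
(Appendix~\ref{app:proj}). With Eq.~\eqref{eq:form}, it allows us to fix a constant $b\ge2$ such that
\begin{equation}
\ev{b+\eps^2K}{\psi}\ge2\|\psi\|^2+\tfrac14\eps^2\|\nabla\psi\|^2 . \label{eq:coercive}
\end{equation}

\section{Gas-like and cluster bands \label{sec:bands}}

In the lattice model of Ref.~\cite{TH}, gas-like and cluster states form separate bands. In the continuum they overlap in energy. We therefore distinguish them by their Bethe ansatz content.

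\subsection{Band projectors}

We use the Plancherel theorem for the untrapped gas on the line \cite{Gaudin,HO,Dotsenko,PS}. For $a<0$, the Bethe functions with real momenta are orthonormal and complete. For $a>0$, a complete orthonormal set is obtained by adding the Bethe functions that contain bound clusters.

Let $P_0$ project on the states without clusters, $P_1$ on those with one dimer and $N-2$ unbound atoms, and let $P_2=1-P_0-P_1$. These projectors commute with $K$. We have $K\ge0$ in band $0$ and $K\ge-a^{-2}$ in band $1$. For $a<0$, $P_0=1$.

For the gas-like band the theorem takes the following form. Let $f$ be an antisymmetric function on $\mathbb R^N$, with $\|f\|^2=\int_\Lambda|f|^2$, and define
\begin{equation}
Wf=\big(e^{i\Theta(p)}f\big)\big|_\Lambda,\qquad \Theta(p)=-\sum_{i<j}\arctan\frac{a(p_j-p_i)}2 .
\end{equation}
Then
\begin{equation}
W^\dagger W=1,\qquad WW^\dagger=P_0,\qquad KW=W\,p^2/2 .
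\end{equation}
The map $W$ preserves real functions and does not act on the center of mass.

The trap couples the bands, but only weakly, and this is so at all energies. We prove in Appendix~\ref{app:proj} that
\begin{align}
\|[P_\nu,X]\|&\lesssim\eps^2\qquad(\nu=0,1,2), \label{eq:comm}\\
\|(1-P_0)XWf\|&\lesssim\min\big(\eps^3\|f\|_1,\ \eps^{7/2}\|f\|_2\big). \label{eq:leak}
\end{align}
By Eq.~\eqref{eq:comm}, each $P_\nu$ preserves the domain of $X$, hence by interpolation that of $|x|$, and hence the form domain of $H$. The operator
\begin{equation}
H_d=H-\tfrac12\sum_{\nu\ne\mu}P_\nu XP_\mu
\end{equation}
therefore commutes with every $P_\nu$, and $\|H-H_d\|\lesssim\eps^2$.

\subsection{Hamiltonian of the gas-like band}

Put $\theta=-\nabla_p\Theta$, so that $x\,e^{i\Theta}=e^{i\Theta}(x+\theta)$. Uniformly in $p$ we have $\theta=O(\eps)$ and $\nabla_p\theta=O(\eps^2)$. It follows that $\|Wf\|_k\lesssim\|f\|_k$, and that
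\begin{equation}
HWf=WH_Ff+Gf,\qquad Gf=\Big[e^{i\Theta}\big(\theta\cdot x+\tfrac i2\nabla_p\cdot\theta+\tfrac12\theta^2\big)f\Big]\Big|_\Lambda . \label{eq:G}
\end{equation}
Thus $H_dW=Wh$, where
\begin{equation}
h=\tfrac12p^2+\tfrac12W^\dagger XW=H_F+V,\qquad V=W^\dagger G,\qquad \|Vf\|\lesssim\eps\|f\|_1 .
\end{equation}
The gas-like band is a regular perturbation of free fermions. In particular, $\|f\|_k$ is equivalent to $\|h^{k/2}f\|$ for small $\eps$.

\subsection{The sTG state and the breathing state}

The center of mass stays in its ground state throughout. In that subspace, the two lowest levels of $H_F$ are $N^2/2$ and $N^2/2+2$. Both are nondegenerate, with eigenfunctions $\Phi_0$ and
\begin{equation}
\Phi_B=\frac{R^2-s}{\sqrt s}\,\Phi_0,\qquad R^2=X-Y^2,\qquad Y=\frac{1}{\sqrt N}\sum_jx_j,\qquad s=\frac{N^2-1}2 .
\end{equation}
By homogeneity, $R^2$ has a gamma distribution with mean and variance $s$ under the weight $\Phi_0^2$. Under the weight $(\partial_r\Phi_0)^2$ on the faces, the polynomial degree is lower by two and the dimension by one. The mean and variance are then $s-3/2$. The numbers $M_{mn}=(\partial_r\Phi_m,\partial_r\Phi_n)_\partial$ are therefore
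\begin{equation}
M_{00}=C_N,\qquad M_{B0}=-\frac{3C_N}{2\sqrt s},\qquad M_{BB}=C_N\Big(1+\frac3{4s}\Big).
\end{equation}

Regular perturbation theory gives real normalized eigenvectors $f_n$ of $h$, for $n=0,B$, with energies $E_n$ and $\|f_n-\Phi_n\|_2=O(\eps)$. The states $\chi_n=Wf_n$ obey the boundary condition, and
\begin{equation}
\|\chi_n-\Phi_n\|_2=O(\eps),\qquad \|(H-E_n)\chi_n\|=O(\eps^{7/2}), \label{eq:chi}
\end{equation}
the latter by Eq.~\eqref{eq:leak}. For $a<0$, $\chi_0$ is the exact ground state. For $a>0$ it is the lowest state of the gas-like band, which we take as the definition of the sTG state. This definition remains unambiguous at crossings with cluster levels.

If $\phi$ and $\psi$ obey the boundary conditions of Hamiltonians $H$ and $H'$, with scattering lengths $a$ and $a'$, Eq.~\eqref{eq:green} gives
\begin{equation}
\braket{H\phi}{\psi}-\braket{\phi}{H'\psi}=(a-a')\,(\partial_r\phi,\partial_r\psi)_\partial . \label{eq:wronski}
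\end{equation}
Taking $\phi=\chi_n$ and $\psi=\Phi_n$ shows that level $n$ is shifted by $aM_{nn}+O(\eps^2)$. Hence
\begin{equation}
E_B-E_0=\Omega+O(\eps^2). \label{eq:gap}
\end{equation}
For $a>0$, the state $\chi_B$ lies above the center-of-mass excitations at $E_0+1$ and $E_0+2$. It is the third gas-like excitation, as found in Ref.~\cite{TH}.

\section{States excited by the quench \label{sec:quench}}

The initial state is $\chi_0$ evaluated at $a_i$. Taking $\phi=\chi_B$ and $\psi=\psi_i$ in Eq.~\eqref{eq:wronski} gives its overlap with the breathing state,
\begin{equation}
\braket{\chi_B}{\psi_i}=\tfrac12\Delta\,M_{B0}+O(\eps^2)=-\frac{A_B}{2\sqrt s}+O(\eps^2). \label{eq:overlap}
\end{equation}

To find what else is excited, write $\psi_i=c\,\chi_0+\eta$ with $\eta\perp\chi_0$. Equation~\eqref{eq:chi} and the two boundary conditions imply
\begin{equation}
c=1+O(\eps^2),\qquad \|\eta\|_1=O(\eps),\qquad \|\eta-\Delta\,\partial_r\Phi_0\|_\partial=O(\eps^2). \label{eq:eta}
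\end{equation}
The weight of $\eta$ is of order $\eps^2$. Its energy, however, is of order $\eps$, since Eq.~\eqref{eq:form} gives $\ev{K}{\eta}=-C_N\Delta^2/a+O(\eps^2)$.

Let $\eta_\nu=P_\nu\eta$. We prove in Appendix~\ref{app:split} that
\begin{equation}
\ev{K}{\eta_0}=A_F+o(\eps), \label{eq:Kgas}
\end{equation}
and that, for $a>0$,
\begin{equation}
\|\eta_1\|^2=2C_N\,a\Delta^2+o(\eps^3),\qquad \ev{K+a^{-2}}{\eta_1}=o(\eps),\qquad \ev{K+ba^{-2}}{\eta_2}=o(\eps). \label{eq:Kbound}
\end{equation}
The last relation and Eq.~\eqref{eq:coercive} give $\|\eta_2\|^2=o(\eps^3)$. On the attractive side, the energy $-A_F$ thus splits into a binding energy $-2A_F$ of slow dimers and a kinetic energy $+A_F$ of unbound pairs. All parts start with negligible trap energy, because Eqs.~\eqref{eq:comm} and \eqref{eq:eta} give
\begin{equation}
\sum_\nu\ev{X}{\eta_\nu}=\ev{X}{\eta}+O(\eps^4)=O(\eps^2). \label{eq:X0}
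\end{equation}

Next we locate the gas-like energy in the spectrum. Let $f=W^\dagger\eta$, so that $\eta_0=Wf$ and $\ev{h}{f}=A_F+o(\eps)$. For $E\ge1$, split $f=f_<+f_>$ into its components with $h\le E$ and $h>E$. Then $\ev{h}{f_<}=\braket{H_dWf_<}{\eta}$. We replace $H_d$ by $H$, at a cost $O(\eps^3\|f_<\|)$, and apply Eqs.~\eqref{eq:green}, \eqref{eq:trace} and \eqref{eq:eta}:
\begin{equation}
\ev{h}{f_<}\lesssim\eps\,\|f_<\|_1^{1/2}\|f_<\|_2^{1/2}\lesssim\eps\,E^{1/4}\ev{h}{f_<}^{1/2}.
\end{equation}
Consequently,
\begin{equation}
\ev{h}{f_<}\lesssim\eps^2\sqrt E,\qquad \|f_>\|^2\le\ev{h}{f}/E\lesssim\eps/E . \label{eq:low}
\end{equation}
All the levels with energy $E\ll\eps^{-2}$ together hold a vanishing fraction of $A_F$. This is why we call the pairs fast.

\section{Breathing dynamics \label{sec:dynamics}}

We first evolve with $H_d$, and restore the coupling between bands afterwards. With $\eta(t)=e^{-iH_dt}\eta$, the cloud size is
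\begin{equation}
I_d(t)=c^2\ev{X}{\chi_0}+2c\,\mathrm{Re}\,e^{iE_0t}\braket{X\chi_0}{\eta(t)}+\ev{X}{\eta(t)}. \label{eq:Id}
\end{equation}

\subsection{Breathing state and clusters}

By Eq.~\eqref{eq:chi},
\begin{equation}
X\chi_0=\tfrac12N^2\chi_0+\sqrt s\,\chi_B+(Y^2-\tfrac12)\Phi_0+O(\eps).
\end{equation}
The first term is orthogonal to $\eta(t)$. So is the third, which is a center-of-mass excitation. Using Eqs.~\eqref{eq:gap} and \eqref{eq:overlap}, the middle term of Eq.~\eqref{eq:Id} becomes
\begin{equation}
-A_B\cos\Omega t+O(\eps^2+\eps^3t). \label{eq:cross}
\end{equation}

The clusters do not contribute at this order. Since $K+a^{-2}\ge0$ in band $1$, energy conservation and Eqs.~\eqref{eq:Kbound} and \eqref{eq:X0} give
\begin{equation}
\tfrac12\ev{X}{\eta_1(t)}\le\ev{H+a^{-2}}{\eta_1}=o(\eps).
\end{equation}
The same argument applies to $\eta_2$, with $ba^{-2}$ in place of $a^{-2}$. For $\eta_0$ it gives $\ev{X}{\eta_0(t)}=O(\eps)$. By the Cauchy-Schwarz inequality,
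\begin{equation}
\ev{X}{\eta(t)}=\ev{X}{\eta_0(t)}+o(\eps), \label{eq:onlygas}
\end{equation}
uniformly in $t$.

\subsection{Fast pairs}

The fast pairs have momenta of order $1/\eps$. Their scattering phase shifts are of order one, so we cannot expand around free fermions. Nevertheless, the equations of motion of a scale-invariant gas \cite{PR} hold for them with small errors.

For any solution $f(t)=e^{-iht}f$, define
\begin{equation}
\mathcal X(t)=\ev{X}{Wf(t)},\qquad \mathcal D(t)=\ev{D}{f(t)},\qquad D=\tfrac12(x\cdot p+p\cdot x).
\end{equation}
The following commutator identities are computed on Schwartz functions, and extend by continuity to the domain of $h$.

With $\phi=Wf$, Eq.~\eqref{eq:form} gives $\dot{\mathcal X}=2\,\mathrm{Im}\braket{X\phi}{K\phi}=2\,\mathrm{Re}\braket{\phi}{x\cdot p\,\phi}$. Moreover,
\begin{equation}
x\cdot p\,Wf=W\,x\cdot p\,f+\big(e^{i\Theta}\,\theta\cdot p\,f\big)\big|_\Lambda .
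\end{equation}
The multiplier $\theta\cdot p$ is a sum of terms $v/(1+v^2)$ with $v=a(p_j-p_i)/2$, and is thus bounded. Therefore
\begin{equation}
\dot{\mathcal X}=2\mathcal D+O(\|f\|^2). \label{eq:Xdot}
\end{equation}

A dilation of all lengths rescales $a$. The operator $X_a=W^\dagger XW=X+2V$ hence obeys $e^{i\lambda D}X_ae^{-i\lambda D}=e^{2\lambda}X_{ae^{-\lambda}}$. Differentiating at $\lambda=0$ gives $i[X_a,D]=-2X_a+2a\,\partial_aV$. Now $a\,\partial_a\Theta=-\theta\cdot p$ is bounded, and applying $a\,\partial_a$ does not change the bounds on $\theta$ and $\nabla_p\theta$. Equation~\eqref{eq:G} then shows that $\|a\,\partial_aVf\|\lesssim\eps\|f\|_1$. Together with $i[p^2,D]=2p^2$, this gives
\begin{equation}
\dot{\mathcal D}=2\ev{h}{f}-2\mathcal X+O\big(\|f\|^2+\eps^2\ev{h}{f}\big). \label{eq:Ddot}
\end{equation}

Equations~\eqref{eq:Xdot} and \eqref{eq:Ddot} describe a weakly forced oscillator of frequency $2$. Its deviation from free oscillation is
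\begin{equation}
\mathcal E_t[f]=\mathcal X(t)-\ev{h}{f}\,(1-\cos2t)-\mathcal X(0)\cos2t-\mathcal D(0)\sin2t .
\end{equation}
This is a quadratic form in $f$, and it obeys two bounds:
\begin{equation}
|\mathcal E_t[f]|\lesssim t\,\big(\|f\|^2+\eps^2\ev{h}{f}\big),\qquad |\mathcal E_t[f]|\lesssim\ev{h}{f}. \label{eq:two}
\end{equation}
The first follows by integrating the forcing. The second holds because $\mathcal X$ and $|\mathcal D|$ are bounded by multiples of the energy. Both extend by density to all $f$ of finite energy.

We now take $f=W^\dagger\eta=f_<+f_>$. We apply the first bound to $f_>$. We apply the second, after polarization, to the terms that contain $f_<$. By Eq.~\eqref{eq:low},
\begin{equation}
|\mathcal E_t[f]|\lesssim\eps\,t\,(E^{-1}+\eps^2)+\eps^{3/2}E^{1/4}.
\end{equation}
Put $\tau=\eps^2(1+t)\le2$ and choose $E=\tau^{4/5}/\eps^2$. The right side is then $O(\eps\tau^{1/5})$. Also $\mathcal X(0)=O(\eps^2)$ by Eq.~\eqref{eq:X0}, and $\mathcal D(0)=0$ because $f$ is real. We conclude that
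\begin{equation}
\ev{X}{\eta_0(t)}=A_F\,(1-\cos2t)+O(\eps\tau^{1/5})+o(\eps). \label{eq:fast}
\end{equation}
Equations~\eqref{eq:Id}, \eqref{eq:cross}, \eqref{eq:onlygas} and \eqref{eq:fast} prove the main result for $I_d(t)$.

\subsection{Coupling between the bands}

For $a<0$ we have $H_d=H$, and the proof is finished. For $a>0$, let $U=e^{-iHt}-e^{-iH_dt}$. Duhamel's formula gives $\|U\|\lesssim\eps^2t$. On the initial state we can do better. The operator $H-H_d$ maps each of $\chi_0$, $\eta_0(t)$ and $\eta_1(t)+\eta_2(t)$ to a vector of norm $O(\eps^{7/2})$. For the first two this follows from Eq.~\eqref{eq:leak}, since $\|f_0\|_2=O(1)$ and $\|f(t)\|_1=O(\eps^{1/2})$. For the third it follows from $\|\eta_1+\eta_2\|=O(\eps^{3/2})$. Hence
\begin{equation}
\|U\psi_i\|\lesssim\eps^{7/2}t .
\end{equation}

Since $X$ is unbounded, we need a stronger norm. Let $L=(b+\eps^2H)^{1/2}$ and $L_d=(b+\eps^2H_d)^{1/2}$. Both are at least $1$, so operator monotonicity of the square root gives $\|L-L_d\|\lesssim\eps^4$.

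We also have $L_d\psi_i=\sqrt b\,\psi_i+O(\eps^{3/2})$. Indeed, on $\chi_0$ the difference is $O(\eps^2)$. On $\eta_0$ it is at most $\eps\ev{h}{f}^{1/2}$. On $\eta_1$ and $\eta_2$ both terms are separately $O(\eps^{3/2})$, by Eqs.~\eqref{eq:Kbound} and \eqref{eq:X0}. Therefore
\begin{equation}
\|LU\psi_i\|=\|UL_d\psi_i\|+O(\eps^4)\lesssim\eps^{7/2}(1+t).
\end{equation}
Equation~\eqref{eq:coercive} turns this into $\|U\psi_i\|_1\lesssim\eps^{1/2}\tau$. Finally, $\|X\chi_0\|=O(1)$ and $\ev{X}{\eta(t)}=O(\eps)$, so that
\begin{equation}
|I(t)-I_d(t)|\lesssim\|U\psi_i\|+\eps^{1/2}\|U\psi_i\|_1+\|U\psi_i\|_1^2\lesssim\eps\tau .
\end{equation}
This completes the proof of Eqs.~\eqref{eq:main}--\eqref{eq:error}.

\subsection{Dependence on the quench}

The ratio of the amplitudes, $A_F/A_B=2\Delta/(3|a|)$, does not depend on $N$. For a quench from $g_i>0$ to $g<0$ it is
\begin{equation}
\frac{A_F}{A_B}=\frac23\Big(1+\frac{|g|}{g_i}\Big)\ge\frac23 .
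\end{equation}
Every repulsive to attractive quench at strong coupling therefore produces pronounced beats. For $g=-g_i$ we find
\begin{equation}
I(t)-I(0)\simeq\frac{2C_N}{|g|}\,\big(7-3\cos\Omega t-4\cos2t\big). \label{eq:734}
\end{equation}
The envelope falls to $1/7$ of its initial value at $t=\pi/(\Omega-2)$, and then revives.

The beats affect the frequency that one would extract from $I(t)$. The phase of the leading-order signal is the argument of $A_Be^{i\Omega t}+A_Fe^{2it}$. For Eq.~\eqref{eq:734} it initially advances at the rate $2+\frac37(\Omega-2)$, so a short record shows only $3/7$ of the spectral shift. Averaged over a full beat, the phase advances at the frequency of the larger component. The mean frequency is thus $\Omega$ for $|g|<g_i/2$, and $2\omega_0$ for $|g|>g_i/2$.

Reference~\cite{TH} asked whether a small interaction quench would give different size dynamics. At strong coupling it does. For $|\Delta|\ll|a|$ the ratio $A_F/A_B$ is small, and the oscillation at the single frequency $\Omega$ is recovered.

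\section{Summary and Discussion \label{sec:summary}}

We have determined the cloud size of $N$ trapped bosons after a strong-coupling interaction quench, to leading order in $1/g$ and for all times $t\ll g^2$. The breathing eigenstate contributes through its interference with the sTG state. Fast pairs contribute through their energy, which the trap converts into a large displacement twice per period. The two effects are of the same order, and for a $g\to-g$ quench they stand in the ratio $3:4$.

This does not conflict with the calculations of Ref.~\cite{TH} on finite models. By Eq.~\eqref{eq:low}, the second component requires the continuum spectrum up to energies of order $g^2$. It is also invisible in a list of the largest overlaps, because it is shared among many levels (Appendix~\ref{app:two}).

The result has several limitations. It is asymptotic at fixed $N$, and the error constants are not uniform in $N$. It says nothing about weak or intermediate attraction. The quench is instantaneous, and the gas is assumed to stay one-dimensional up to energies of order $\hbar^2/ma^2$. The choice of observable also matters. The term $A_F$ is quadratic in $\eta$, and for a bounded observable the corresponding term is only $O(\eps^2)$. A measurement that ignores the far wings of the cloud will not see it, so we draw no conclusion about the frequencies reported in Ref.~\cite{Haller}.

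Two questions remain open. The first is how a finite ramp time reduces $A_F$. The second is the form of the damping at $t\sim g^2$, which we have obtained only for $N=2$.

\appendix

\section{Estimates for the band projectors \label{app:proj}}

Let $\rho=(1,2,\dots,N)$. Every point of $\Lambda$ can be written uniquely as $y+\ell\rho$, where $y$ lies on the boundary and $\ell$ is the smallest gap between neighbors. The volume element is $d\ell$ times the boundary measure. Integrating the derivative of $|\phi|^2$ along $\rho$ gives Eq.~\eqref{eq:trace}. Write $\|\phi\|_{[\ell]}$ for the $L^2$ norm on the layer where the smallest gap is at most $\ell$. Integration along $\rho$ also gives
\begin{equation}
\|\phi\|_{[\ell]}^2\lesssim\ell\,\|\phi\|_\partial^2+\ell^2\|\nabla\phi\|_{[\ell]}^2,\qquad \|\phi\|_{[\ell]}^2\lesssim\ell\,\|\phi\|\,\|\nabla\phi\| . \label{eq:layer}
\end{equation}
Equations~\eqref{eq:comm} and \eqref{eq:leak} are trivial for $a<0$, so we take $a>0$.

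\subsection{Gas-like band}

Extend $\phi$ by zero outside $\Lambda$. Then $W^\dagger\phi=\sum_\pi\mathrm{sgn}(\pi)\,\pi\,e^{-i\Theta}\phi$, where $\pi$ permutes the coordinates. Hence, on $\Lambda$,
\begin{equation}
P_0\phi=\sum_\pi\mathrm{sgn}(\pi)\prod_{\substack{i<j\\ \text{inverted}}}S\Big(\frac{a(p_j-p_i)}2\Big)\,\pi\phi,\qquad
S(v)=\frac{1-iv}{1+iv}=-1+2\int_0^\infty d\xi\,e^{-\xi-iv\xi}. \label{eq:P0}
\end{equation}
The product runs over the pairs whose order is reversed by $\pi$. The identity permutation gives $\phi$. Every other term is an integral, over a finite measure with exponential tails, of maps $\phi(x)\mapsto\phi(y)$. Here $y$ is obtained from $x$ by displacing the two members of each inverted pair by $\pm a\xi_{ij}/2$, and then permuting.

Let $z=\sum\xi_{ij}$. No particle moves by more than $az/2$. Since both $x$ and $y$ lie in $\Lambda$, the displacement must reverse the order of each inverted pair. Such a pair is therefore separated by at most $az$, both before and after. It follows that
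\begin{equation}
|y|^2-|x|^2=\sum_{\text{inverted}}\pm\,a\xi_{ij}(x_i-x_j)+O(a^2z^2)=O(a^2z^2). \label{eq:geom}
\end{equation}
It also follows that $y$ lies in the layer of width $az$. Thus there is a finite positive measure $\mu$, independent of $a$ and with an exponential tail, such that
\begin{equation}
\|(1-P_0)\phi\|\le\int d\mu(z)\,\|\phi\|_{[az]},\qquad \|[P_0,X]\phi\|\lesssim a^2\int d\mu(z)\,z^2\|\phi\|_{[az]} . \label{eq:mu}
\end{equation}
This proves Eq.~\eqref{eq:comm} for $\nu=0$. With Eq.~\eqref{eq:layer} it also gives
\begin{equation}
\|(1-P_0)\phi\|^2\lesssim a\|\phi\|_\partial^2+a^2\|\nabla\phi\|^2 . \label{eq:Q}
\end{equation}

Now let $\phi=Wf$, so that $(1-P_0)X\phi=[X,P_0]\phi$. Since $\ev{K}{\phi}\ge0$, Eq.~\eqref{eq:form} gives $\|\phi\|_\partial^2\lesssim a\|f\|_1^2$. Hence $\|\phi\|_{[az]}\lesssim a(1+z)\|f\|_1$. Alternatively, the boundary condition and Eq.~\eqref{eq:trace} give $\|\phi\|_\partial\lesssim a\|f\|_2$. Applying the second bound of Eq.~\eqref{eq:layer} to $\nabla\phi$, we then get $\|\phi\|_{[az]}\lesssim[a(1+z)]^{3/2}\|f\|_2$. Inserting these two estimates in Eq.~\eqref{eq:mu} proves Eq.~\eqref{eq:leak}.

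\subsection{One-dimer band}

Consider a dimer of velocity $q$ and atoms of velocities $k_1,\dots,k_{N-2}$. Their Bethe function $\Psi$ on $\Lambda$ is a sum over the ways of assigning the ordered coordinates to these $N-1$ objects \cite{PS}. Each term is the product of three things: plane waves for the centers of the objects, the function $\sqrt{2/a}\,e^{-r/a}$ of the dimer size $r$, and one factor for each pair of objects.

For atoms $l<l'$ the factor is $1$ if $l$ is on the left, and $-S(a(k_l-k_{l'})/2)$ otherwise. For an atom and the dimer, put $v=a(k_l-q)$. The factor is
\begin{equation}
1,\qquad -\frac{3+iv}{1-iv},\qquad\text{or}\qquad \frac{(1+iv)(3+iv)}{(1-iv)(3-iv)},
\end{equation}
when the atom is to the right of, between, or to the left of the two constituents. The projector has the kernel
\begin{equation}
P_1(x,y)=\frac1{(N-2)!}\int\frac{2\,dq\,d^{N-2}k}{(2\pi)^{N-1}}\,\Psi(x)\overline{\Psi(y)} . \label{eq:P1}
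\end{equation}

Fix one assignment for $x$ and one for $y$, with dimer sizes $r$ and $r'$. If two objects are in the same left-right order in both, their factors have modulus one and cancel. Call the other pairs active. These include any atom-dimer pair with the atom between the constituents. An active pair contributes a bounded rational function of $a$ times its relative velocity. This is the Fourier transform of a finite measure in a variable $\xi$, with exponential tails.

The velocity integrals in Eq.~\eqref{eq:P1} then displace the two objects of each active pair in opposite directions, by $a\xi$ divided by their masses. Put $z=\sum|\xi|+(r+r')/a$. An active pair either changes its order or has an atom inside the dimer, so its separation is $O(az)$ in both $x$ and $y$.

Now $|x|^2$ equals $r^2/2$ plus the mass-weighted sum of the squared centers. The computation in Eq.~\eqref{eq:geom} therefore gives $|y|^2-|x|^2=O(a^2z^2)$ again. For fixed $\xi$'s, the corresponding term of $[P_1,X]$ is dominated by a translation of the centers times the kernel
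\begin{equation}
\mathrm{const}\cdot a^2z^2\,(2/a)\,e^{-(r+r')/a}.
\end{equation}
The norm of this operator is $O\big(a^2(1+\sum|\xi|)^2\big)$. Integrating over the $\xi$'s proves Eq.~\eqref{eq:comm} for $\nu=1$. The case $\nu=2$ follows by subtraction.

\section{Distribution of the quench energy among the bands \label{app:split}}

For $a<0$, Eq.~\eqref{eq:Kgas} follows directly from Eqs.~\eqref{eq:form} and \eqref{eq:eta}. Let $a>0$. Suppose that $\zeta$ depends on $a$, that $\|\zeta\|_1$ stays bounded, and that the boundary values of $\zeta$ converge in $\|\cdot\|_\partial$ to a function $u$. We show that, as $a\to0$,
\begin{equation}
\begin{aligned}
a\ev{K}{P_0\zeta}&\to\|u\|_\partial^2, &\qquad a^{-1}\|P_1\zeta\|^2&\to2\|u\|_\partial^2,\\
a\ev{K+a^{-2}}{P_1\zeta}&\to0, &\qquad a\ev{K+ba^{-2}}{P_2\zeta}&\to0 .
\end{aligned} \label{eq:limits}
\end{equation}
Equations~\eqref{eq:Kgas} and \eqref{eq:Kbound} are the case $\zeta=\eta/a$, $u=(\Delta/a)\,\partial_r\Phi_0$.

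Put $Q=1-P_0$. The four quantities in Eq.~\eqref{eq:limits} are nonnegative quadratic forms in $\zeta$. Each is at most
\begin{equation}
a\ev{K}{P_0\zeta}+a^{-1}\ev{b+a^2K}{Q\zeta}=a\ev{K}{\zeta}+ba^{-1}\|Q\zeta\|^2\lesssim\|\zeta\|_\partial^2+a\|\nabla\zeta\|^2 ,
\end{equation}
where we used Eqs.~\eqref{eq:form} and \eqref{eq:Q}. Applied to the difference of two families, this bound shows that the limits depend only on $u$, and depend on it continuously. It is therefore enough to treat one convenient family for each smooth $u$ with compact support inside the faces.

Near each face we choose
\begin{equation}
\zeta=u\,\big(1-a+a\,e^{-r/a^2}\big)\,w(r).
\end{equation}
Here $w$ is a fixed smooth cutoff, equal to $1$ near $r=0$. Its support is so small that all other gaps stay bounded away from zero. This $\zeta$ has boundary value $u$ and obeys the boundary condition. It also satisfies $\|\zeta\|_1=O(1)$ and $\|K\zeta\|=O(a^{-2})$.

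Consider the part of $\zeta$ near the face $x_j=x_{j+1}$. In Eq.~\eqref{eq:P0}, every permutation other than the identity and the transposition of $j$ and $j+1$ requires $z\gtrsim1/a$. Its contribution is exponentially small in $1/a$. In Eq.~\eqref{eq:P1} the same is true unless the dimer consists of particles $j$ and $j+1$ and no pair is active. In both $Q\zeta$ and $P_1\zeta$, what remains is
\begin{equation}
\frac2a\,e^{-r/a}\int_0^\infty dr'\,e^{-r'/a}\,\zeta(r') .
\end{equation}
Up to exponentially small errors in $L^2$, both vectors thus equal
\begin{equation}
\beta=\gamma\,u\,e^{-r/a}\,w(r),
\end{equation}
with a constant $\gamma=2+O(a)$.

The function $\beta$ obeys the boundary condition, and
\begin{equation}
\|\beta\|^2=2a\|u\|_\partial^2+O(a^2),\qquad \|(K+a^{-2})\beta\|=O(a^{1/2}).
\end{equation}
Since the projectors commute with $K$, the errors $Q\zeta-\beta$ and $P_1\zeta-\beta$ are mapped by $K$ to vectors of norm $O(a^{-2})$. By the Cauchy-Schwarz inequality, they are exponentially small in the form $b+a^2K$ as well. This proves the last three limits in Eq.~\eqref{eq:limits}. The first follows from
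\begin{equation}
a\ev{K}{P_0\zeta}=a\ev{K}{\zeta}-a\ev{K}{Q\zeta}\to-\|u\|_\partial^2+2\|u\|_\partial^2 .
\end{equation}

\section{Two particles at longer times \label{app:two}}

For $N=2$ we can sum over eigenstates directly. This checks the amplitudes independently and reaches $t\sim\eps^{-2}$.

The relative Hamiltonian is $-\partial_r^2+r^2/4$ on $r>0$, and the relative part of $X$ is $r^2/2$. Apart from the dimer, its levels are given by the condition of Ref.~\cite{Busch}, which can be written as
\begin{equation}
E_n=2n+\frac32+\frac2\pi\arctan\big[a\kappa(E_n)\big],\qquad \kappa(E)=\sqrt2\,\frac{\Gamma(E/2+3/4)}{\Gamma(E/2+1/4)},\qquad n=0,1,\dots
\end{equation}
Let $d_n>0$ be the slope of the $n$th eigenfunction at $r=0$. Let $d_i$ and $E_i$ be the slope and energy of the initial state, which we take to be a ground state ($a_i\le0$). Equation~\eqref{eq:wronski} gives $d_n^2=dE_n/da$ and the overlaps $c_n$. The virial identity $\ddot X+4X=4H-2g\delta(r)$ gives the matrix elements for $m\neq n$:
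\begin{equation}
c_n=\frac{\Delta\,d_nd_i}{E_n-E_i},\qquad X_{mn}=\frac{2a\,d_md_n}{4-(E_m-E_n)^2}.
\end{equation}
The cloud size is a constant plus a sum of lines $2c_mc_nX_{mn}\cos[(E_m-E_n)t]$.

The line $(0,1)$ has strength $-A_B+O(\eps^2)$. For $n\ge1$, put $k=\sqrt{E_n}$ and $q=\eps k$. Stirling's formula gives, with relative errors $O(1/n+\eps)$,
\begin{equation}
d_n^2\simeq\frac{2k}{\pi(1+q^2)},\qquad E_{n+1}-E_n-2\simeq\frac{2a}{\pi k(1+q^2)},\qquad 2c_nc_{n+1}X_{n,n+1}\simeq-\frac{2C_2\Delta^2}{\pi k(1+q^2)} .
\end{equation}
The other lines are negligible. Those of the form $(0,n)$ with $n\ge2$ sum to $O(\eps^2)$. Those with $m,n\ge1$ and $|m-n|\ge2$ sum to $O(\eps^3\sum_nd_n^4/E_n^2)=O(\eps^3\ln\eps^{-1})$. The dimer has size $a$, so the lines involving it contribute $O(\eps^2)$.

Each line $(n,n+1)$ with $n\ge1$ is also only $O(\eps^2)$, but the number of relevant lines grows as $\eps^{-2}$. Consecutive values of $q$ differ by $\eps/k$ to leading order, so these lines form a Riemann sum. For bounded $\eps^2t$ we obtain
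\begin{equation}
I(t)-I(0)=A_B\big[1-\cos(E_1-E_0)t\big]+A_F\bigg[1-\frac2\pi\int_0^\infty\frac{dq}{1+q^2}\cos\Big(2t+\frac{2a|a|\,t}{\pi q(1+q^2)}\Big)\bigg]+o(\eps).
\end{equation}
For $\eps^2t\to0$ this reduces to Eq.~\eqref{eq:main}. For fixed $\eps^2t>0$, the phases under the integral differ, and the amplitude of the second oscillation is strictly smaller than $A_F$. The condition $t\ll\eps^{-2}$ in the main result is therefore sharp already for $N=2$.

\begin{thebibliography}{99}

\bibitem{Astrakharchik} G.~E.~Astrakharchik, J.~Boronat, J.~Casulleras, and S.~Giorgini, Phys.\ Rev.\ Lett.\ \textbf{95}, 190407 (2005).

\bibitem{Batchelor} M.~T.~Batchelor, M.~Bortz, X.~W.~Guan, and N.~Oelkers, J.~Stat.\ Mech.\ L10001 (2005).

\bibitem{Haller} E.~Haller, M.~Gustavsson, M.~J.~Mark, J.~G.~Danzl, R.~Hart, G.~Pupillo, and H.-C.~N\"agerl, Science \textbf{325}, 1224 (2009).

\bibitem{TH} W.~Tschischik and M.~Haque, \emph{Repulsive to attractive interaction quenches of 1D Bose gas in a harmonic trap}, arXiv:1411.5544.

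\bibitem{Chen} S.~Chen, L.~Guan, X.~Yin, Y.~Hao, and X.-W.~Guan, Phys.\ Rev.~A \textbf{81}, 031609(R) (2010).

\bibitem{Zhang} Z.~D.~Zhang, G.~E.~Astrakharchik, D.~C.~Aveline, S.~Choi, H.~Perrin, T.~H.~Bergeman, and M.~Olshanii, Phys.\ Rev.~A \textbf{89}, 063616 (2014); arXiv:1312.7005.

\bibitem{Paraan} F.~N.~C.~Paraan and V.~E.~Korepin, Phys.\ Rev.~A \textbf{82}, 065603 (2010).

\bibitem{Levinsen} J.~Levinsen, P.~Massignan, G.~M.~Bruun, and M.~M.~Parish, Sci.\ Adv.\ \textbf{1}, e1500197 (2015); arXiv:1408.7096.

\bibitem{PR} L.~P.~Pitaevskii and A.~Rosch, Phys.\ Rev.~A \textbf{55}, R853 (1997).

\bibitem{Muth} D.~Muth and M.~Fleischhauer, Phys.\ Rev.\ Lett.\ \textbf{105}, 150403 (2010).

\bibitem{Corson} J.~P.~Corson and J.~L.~Bohn, \emph{Ballistic quench-induced correlation waves in ultracold gases}, arXiv:1605.03169.

\bibitem{DeNardis} J.~De~Nardis, B.~Wouters, M.~Brockmann, and J.-S.~Caux, Phys.\ Rev.~A \textbf{89}, 033601 (2014).

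\bibitem{Budewig} L.~Budewig, S.~I.~Mistakidis, and P.~Schmelcher, \emph{Quench dynamics of two one-dimensional harmonically trapped bosons bridging attraction and repulsion}, arXiv:1812.10985.

\bibitem{Bayocboc} F.~A.~Bayocboc, Jr.\ and K.~V.~Kheruntsyan, \emph{Frequency beating and damping of breathing oscillations of a harmonically trapped one-dimensional quasicondensate}, arXiv:2207.00209.

\bibitem{LL} E.~H.~Lieb and W.~Liniger, Phys.\ Rev.\ \textbf{130}, 1605 (1963).

\bibitem{Girardeau} M.~Girardeau, J.~Math.\ Phys.\ \textbf{1}, 516 (1960).

\bibitem{Gaudin} M.~Gaudin, \emph{The Bethe Wavefunction} (Cambridge University Press, 2014), Chap.~4.

\bibitem{HO} G.~J.~Heckman and E.~M.~Opdam, Ann.\ of Math.\ \textbf{145}, 139 (1997).

\bibitem{Dotsenko} V.~Dotsenko, J.~Stat.\ Mech.\ P07010 (2010), Appendices A and B.

\bibitem{PS} S.~Prolhac and H.~Spohn, J.~Math.\ Phys.\ \textbf{52}, 122106 (2011); arXiv:1109.3404, Sec.~3 and Theorem~2.

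\bibitem{Busch} T.~Busch, B.-G.~Englert, K.~Rz\c{a}\.{z}ewski, and M.~Wilkens, Found.\ Phys.\ \textbf{28}, 549 (1998).

\end{thebibliography}

\end{document}
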